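# The trace measures of the fractional gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spector showed that the growth condition $\mu(B(x,r))\le Cr^{d-\alpha}$ does not imply the trace inequality $\int|u|\,d\mu\le C\|D^\alpha u\|_{L^1}$. We determine all measures for which the inequality holds. They are those for which $\operatorname{dist}(\cdot,\Gamma)^{\alpha-1}\mu$ satisfies a Carleson condition, uniformly over Lipschitz graphs $\Gamma$. For Ahlfors $(d-\alpha)$-regular measures this becomes a porosity condition, which some of them satisfy. We also find the sharp Hausdorff gauges for the strong and weak inequalities and for the existence of precise representatives. Finally, we solve Spector's open problem on Riesz transforms and Hausdorff content.

## 1. Introduction

Throughout, $d\ge2$, $0<\alpha<1$ and $s=1-\alpha$. Let $X$ be the class of functions $u$ that lie in $L^q(\mathbb R^d)$ for some $1\le q<d/s$ and whose fractional gradient $D^\alpha u=\nabla I_su$ lies in $L^1$. Here $I_s$ is the Riesz potential. For a nonnegative Radon measure $\mu$, let $K(\mu)\in[0,\infty]$ be the best constant in
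$$\int|u|\,d\mu\le K(\mu)\,\|D^\alpha u\|_1,\qquad u\in X\cap C(\mathbb R^d).\tag{1.1}$$

### Previous results

For the ordinary gradient, Meyers and Ziemer [MZ] proved that the trace inequality is equivalent to $\mu(B(x,r))\le Cr^{d-1}$. The main theorem of Spector [S1] says that the fractional analogue is false: $\mu(B(x,r))\le r^{d-\alpha}$ gives no bound on $K(\mu)$. He also showed that the Riesz transforms are not of weak type on $L^1(\mathcal H_\infty^{d-\beta})$ for $1\le\beta<d$, and he left $0<\beta<1$ as an open problem.

The following positive results are known.

- Spector [S2] proved $\|u\|_{L^{d/(d-\alpha),1}}\le C\|D^\alpha u\|_1$. Hu, Yang and Yuan [HYY], answering a question from [BMOPR], extended this to $\|u\|_{L^{d/(d-\alpha),1}(\mu)}\le C\int|D^\alpha u|(M\mu)^{1-\alpha/d}$.
- Growth conditions suffice in related trace inequalities when the target exponent exceeds $1$ [GRV], or when the potential has order greater than $1$; see [RSS, SSS].
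- Comi, Spector and Stefani [CSS] proved that functions of bounded fractional variation have a precise representative $\mathcal H^{d-\alpha+\varepsilon}$-a.e., for every $\varepsilon>0$.

To my knowledge, no geometric characterization of (1.1) was known, and neither the case $\varepsilon=0$ nor Spector's problem had been settled.

### New results

Write $Q(x,r)=x+(-r,r)^d$ and $\theta(x,t)=t^{\alpha-d}\mu(Q(x,t))$. An *$L$-graph* is, up to a permutation of the coordinates, the graph of an $L$-Lipschitz function $\mathbb R^{d-1}\to\mathbb R$. Define
$$T_L(\mu)=\sup\ r^{1-d}\int_{Q(x,r)}\frac{d\mu(y)}{\operatorname{dist}(y,\Gamma)^{1-\alpha}},$$
$$S_L(\mu)=\sup\ r^{1-d}\int_{\Gamma\cap Q(x,r)}\int_0^r\theta(z,t)\,\frac{dt}t\,d\mathcal H^{d-1}(z).$$
Both suprema are over all $L$-graphs $\Gamma$, all $x\in\Gamma$ and all $r>0$.

**Theorem 1.** *There is $L_d$, depending only on $d$, such that for every $L\ge L_d$ and every nonnegative Radon measure $\mu$,*
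$$K(\mu)\approx T_L(\mu)\approx S_L(\mu).$$
*The constants depend only on $d,\alpha,L$.*

Taking suprema gives a criterion for every norm of the form $\|f\|=\sup_{\mu\in\mathcal M}\int|f|\,d\mu$. The inequality $\|u\|\le C\|D^\alpha u\|_1$ holds on $X\cap C$ if and only if the functions $r^{1-d}\mathbf 1_{Q(x,r)}\operatorname{dist}(\cdot,\Gamma)^{-s}$ are uniformly bounded in that norm.

This contains both the inequality and the noninequality of [S1]. For $r=1$ these functions have distribution function at most $C\min(1,t^{-1/s})$. They are therefore bounded in $L^{d/(d-\alpha),1}$, for all $r$ by scaling. On the other hand, $\mu=|x_d|^{-\alpha}dx$ has $(d-\alpha)$-dimensional growth and $T_L(\mu)=\infty$.

Call a closed set $F$ *porous on hyperplanes* if there is $\kappa>0$ such that every flat $(d-1)$-dimensional disc, of any radius $r$, contains a point at distance at least $\kappa r$ from $F$.

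**Theorem 2.** *Let $F=\operatorname{supp}\mu$.*

*(a) If $\mu(B(x,r))\le Cr^{d-\alpha}$ for all $x,r$ and $F$ is porous on hyperplanes, then $K(\mu)<\infty$.*

*(b) If $\mu$ is Ahlfors $(d-\alpha)$-regular, then $K(\mu)<\infty$ if and only if $F$ is porous on hyperplanes.*

For example, let $C_\sigma\subset[0,1]$ be the symmetric self-similar Cantor set of dimension $\sigma$. Then (1.1) holds for $\mathcal H^{d-\alpha}$ on $(C_{1-\alpha/d})^d$, and it fails for $\mathcal H^{d-\alpha}$ on $[0,1]^{d-1}\times C_{1-\alpha}$. To see that the first set is porous on hyperplanes, project a diameter of the disc onto a suitable axis.

Call $h:(0,\infty)\to(0,\infty)$ a *gauge* if, for some $0<a\le b<1$, the function $h(r)/r^{d-1+a}$ is nondecreasing and $h(r)/r^{d-1+b}$ is nonincreasing. Put $\varphi(r)=h(r)/r^{d-\alpha}$. Let $\mathcal H^h$ and $\mathcal H^h_\infty$ be the associated Hausdorff measure and content. Let $\mathcal F_h$ be the set of measures with $\mu(B(x,r))\le h(r)$ for all $x,r$. We write $\langle f\rangle_E$ for the Lebesgue average of $f$ over $E$.

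**Theorem 3.** *Let $h$ be a gauge. The constants below depend only on $d,\alpha,a,b$.*

*(a) $\displaystyle\sup_{\mu\in\mathcal F_h}K(\mu)\approx\int_0^\infty\varphi(r)\frac{dr}r$.*

*(b) The best constant $W(h)$ in $t\,\mathcal H^h_\infty(\{|u|>t\})\le W(h)\|D^\alpha u\|_1$, for $u\in X\cap C$ and $t>0$, satisfies*
$$W(h)\approx\Big(\int_0^\infty\varphi(r)^2\frac{dr}r\Big)^{1/2}.$$

*(c) If $\int_0^1\varphi^2\,dr/r<\infty$, then for every $u\in X$ the averages $\langle u\rangle_{B(x,r)}$ converge as $r\to0$ for $\mathcal H^h$-a.e. $x$. If this integral diverges and $\varphi$ is bounded, then some $u\in X\cap L^1$ has $\limsup_{r\to0}|\langle u\rangle_{B(x,r)}|=\infty$ on a set of positive $\mathcal H^h$ measure.*

In particular, even the weak-type inequality for $\mathcal H^{d-\alpha}_\infty$ fails. Taking $\varphi=(\log(1/r))^{-1/2}$ near $0$ shows that the precise representative can fail to exist on a set of non-$\sigma$-finite $\mathcal H^{d-\alpha}$ measure. So one cannot take $\varepsilon=0$ in [CSS].

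**Theorem 4.** *Let $R=\nabla I_1$. There is $u\in C_c(\mathbb R^d)$ such that, for every $\beta\in(0,d)$ and every Lebesgue representative of $Ru$,*
$$\inf_{t>0}\mathcal H^{d-\beta}_\infty(\{|Ru|>t\})>0 .$$

Since $C_c\subset L^1(\mathcal H_\infty^{d-\beta})$, this solves the open problem of [S1].

The main work is the bound $K\lesssim S_L$, proved in Sections 2–4. The square-integral bounds in Theorem 3 adapt the theory of signed Riesz kernels [P, ENV] to gradient fields. Theorem 4 uses Fatou's classical peak-function construction.

### Conventions

Fix an even $\rho\in C_c^\infty(Q(0,1))$ with $\rho\ge0$ and $\int\rho=1$. Write $\rho_t=t^{-d}\rho(\cdot/t)$, and likewise for other kernels. Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q(0,2)$. For $v\in C_c^\infty$, the function
$$u(x)=(-\Delta)^{s/2}v(x)=c_{d,s}\int\frac{v(x)-v(y)}{|x-y|^{d+s}}\,dy\tag{1.2}$$
belongs to $X\cap C$. It satisfies $I_su=v$, $D^\alpha u=\nabla v$ and $\|u\|_1\le C\|v\|_{W^{1,1}}$.

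Cubes have sides parallel to the axes. For a cube $Q$ of side $\ell$ put
$$\omega_v(Q)=\frac1{\ell\,|Q|^2}\int_Q\int_Q|v(y)-v(z)|\,dy\,dz,\qquad \omega_v(x,t)=\omega_v(Q(x,t)).$$
We freely use the Poincaré inequality $\omega_v(Q)\le C\langle|\nabla v|\rangle_Q$. We also use $\omega_v(Q)\le C\omega_v(\widetilde Q)$ for cubes $Q\subset\widetilde Q$ of comparable size, and
$$\omega_v(x,t)\le\omega_w(x,t)+t^{-1}\langle|v-w|\rangle_{Q(x,t)}.\tag{1.3}$$

## 2. A Poincaré inequality that discounts thin sets

**Lemma 5.** *For each $\varepsilon>0$ there are $L,\eta>0$, depending only on $d$ and $\varepsilon$, with the following property. Let $Q$ be an open cube of side $\ell$. Let $\Omega$ be a Borel set with $\mathcal H^{d-1}(\Omega\cap Q\cap\Gamma)\le\eta\ell^{d-1}$ for every $L$-graph $\Gamma$. Then for all $w\in W^{1,1}(Q)$,*
$$|Q|\,\omega_w(Q)\le\eta^{-1}\int_{Q\setminus\Omega}|\nabla w|+\varepsilon\int_Q|\nabla w| .$$

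The geometric point is that a separating surface of bounded area contains a big piece of a Lipschitz graph. Results of this kind are due to David–Jerison, David–Semmes and Jones–Katz–Vargas [DJ, DS, JKV]. We give a direct proof of the version we need. As in [AK], it treats the slices of a set as a function of bounded variation.

*Proof.* By scaling and density, take $Q=(0,1)^d$ and $w\in C^\infty(\mathbb R^d)$. For a regular value $\lambda$ of $w$, put
$$E=Q\cap\{w>\lambda\},\quad\Sigma=Q\cap\{w=\lambda\},\quad m=|E|(1-|E|),\quad P=\mathcal H^{d-1}(\Sigma).$$
By Sard's theorem and the layer-cake and coarea formulas, it suffices to prove
$$2m\le\eta^{-1}\mathcal H^{d-1}(\Sigma\setminus\Omega)+\varepsilon P.\tag{2.1}$$
We may assume $\varepsilon P<2m$, so that $P\le1/\varepsilon$. The relative isoperimetric inequality $m^{1-1/d}\le C_dP$ then gives $m\ge m_0:=(\varepsilon/2C_d)^d$. We shall find an $L$-graph with $\mathcal H^{d-1}(\Sigma\cap\Gamma)\ge2\eta$. This gives $\mathcal H^{d-1}(\Sigma\setminus\Omega)\ge\eta$, and hence (2.1).

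*Step 1: good slices.* For $z\in Q'=(0,1)^{d-1}$, let $E_z,\Sigma_z\subset(0,1)$ be the vertical slices. In $2m=\iint|\mathbf 1_E(x)-\mathbf 1_E(y)|$, pass from $x$ to $y$ one coordinate at a time. After permuting the coordinates, we obtain
$$\int_{Q'}|E_z|(1-|E_z|)\,dz\ge m_0/d=:2\beta .$$
The area formula gives $\int_{Q'}\#\Sigma_z\,dz\le P$. With $k=\lceil2/(\varepsilon\beta)\rceil$, the set
$$Z=\{z\in Q':\ \beta\le|E_z|\le1-\beta,\ \#\Sigma_z\le k\}$$
therefore has measure at least $\beta/2$.

*Step 2: selecting a point of each slice.* Let $\gamma=\beta/(4k+4)$ and $p_j=j\gamma/k$. For all $z\in Q'$ and $1\le j\le k$ define
$$F_z(t)=|E_z\cap(0,t)|-t|E_z|,\qquad\Phi^\pm(z,p)=\max_{0\le t\le1}\big(\pm F_z(t)+pt\big),$$
$$f_j^\pm(z)=\frac k\gamma\big(\Phi^\pm(z,p_j)-\Phi^\pm(z,p_{j-1})\big).$$
Let $z\in Z$. On each of the at most $k+1$ components of $(0,1)\setminus\Sigma_z$, the function $F_z$ is affine with slope of modulus at least $\beta$. So $\max(\pm F_z)\ge2\gamma$ for one choice of sign. Fix that sign.

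Since $F_z(0)=F_z(1)=0$, for $0\le p\le\gamma$ the maximum defining $\Phi^\pm(z,p)$ is not attained at an endpoint. It is therefore attained at a point of $\Sigma_z$. On $[0,\gamma]$, the function $\Phi^\pm(z,\cdot)$ is thus the maximum of at most $k$ affine functions whose slopes belong to $\Sigma_z$. It has at most $k-1$ corners, so it is affine on some $[p_{j-1},p_j]$. For that $j$ we have $f_j^\pm(z)\in\Sigma_z$.

Hence one of the $2k$ functions $f^\pm_j$, call it $f$, satisfies $(z,f(z))\in\Sigma$ on a set of measure at least $\beta/(4k)$.

*Step 3: Lipschitz truncation.* The function $f$ is bounded, and
$$|f(z)-f(z')|\le\frac{4k}\gamma|E_z\triangle E_{z'}|,\qquad\int_{Q'\cap(Q'-e)}|E_{z+e}\triangle E_z|\,dz\le|e|P$$
for all $z,z'\in Q'$ and $e\in\mathbb R^{d-1}$. So $f\in BV(Q')$ and $|Df|(Q')\le C(d,\varepsilon)$.

By the Lipschitz truncation theorem, for each $L>0$ the function $f$ agrees with an $L$-Lipschitz function outside a subset of $Q'$ of measure at most $C_d|Df|(Q')/L$. This is [AFP, Theorem 5.34], applied to the extension of $f-\langle f\rangle_{Q'}$ by zero. Choose $L=L(d,\varepsilon)$ so that the exceptional measure is at most $\beta/(8k)$. The resulting graph satisfies $\mathcal H^{d-1}(\Sigma\cap\Gamma)\ge\beta/(8k)=:2\eta$. ∎

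## 3. A Carleson embedding theorem

**Proposition 6.** *There are $L_d$ and $C$, depending only on $d$, such that for all $v\in W^{1,1}_{\rm loc}$ with $\nabla v\in L^1$ and all $\mu$ with $S_{L_d}(\mu)<\infty$,*
$$\int_0^\infty\!\!\int_{\mathbb R^d}\omega_v(x,t)\,\theta(x,t)\,dx\,\frac{dt}t\le C\,S_{L_d}(\mu)\,\|\nabla v\|_1 .$$

Naor and Young [NY] reduce a different perimeter inequality to Lipschitz graphs by corona decompositions. Here we use a stopping time for $\mu$, together with smoothing at a variable scale.

Call $\delta:\mathbb R^d\to[0,\infty)$ a *scale function* if $|\delta(x)-\delta(y)|\le\frac14|x-y|_\infty$. For smooth $v$ put
$$g_\delta(x)=\omega_v(x,\delta(x))\ \text{ if }\delta(x)>0,\qquad g_\delta(x)=|\nabla v(x)|\ \text{ if }\delta(x)=0 .$$

**Lemma 7.** *The following hold with constants depending only on $d$.*

*(a) For $f\ge0$, $\ \int_{\{\delta>0\}}\langle f\rangle_{Q(x,2\delta(x))}\,dx\le C\int_{\{\delta>0\}}f$.*

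*(b) There is a locally Lipschitz $w$ with $|\nabla w|\le Cg_\delta$ a.e. such that, whenever $t>0$ and $t\ge\delta(x)$,*
$$\int_{Q(x,t)}|v-w|\le C\int_{Q(x,2t)}\delta\,g_\delta .$$

*(c) For the same $x$ and $t$, $\ \omega_v(x,t)\le C\langle g_\delta\rangle_{Q(x,2t)}$.*

*Proof.* (a) If $y\in Q(x,2\delta(x))$, then $\frac12\delta(x)\le\delta(y)\le\frac32\delta(x)$ and $x\in Q(y,4\delta(y))$. Apply Fubini's theorem.

(b) The function $V(x,t)=\int v(x+tz)\rho(z)\,dz$ is smooth on $\mathbb R^{d+1}$, and $|\nabla_{x,t}V(x,0)|\le C|\nabla v(x)|$. For $t>0$, the first derivatives of the kernel $\rho_t(\cdot-x)$ in $(x,t)$ have integral zero, are supported in $Q(x,t)$, and are $O(t^{-d-1})$. Thus $|\nabla_{x,t}V(x,t)|\le C\omega_v(x,t)$. Put $w(x)=V(x,\delta(x)/4)$. The chain rule gives $|\nabla w|\le Cg_\delta$ a.e.

We have $w=v$ where $\delta=0$. Let $y\in Q(x,t)$ with $\delta(y)>0$, and put $Q_y=Q(y,\delta(y)/4)$. Then $Q_y\subset Q(x,2t)$. For every $z\in Q_y$ we have $|\delta(z)-\delta(y)|\le\delta(y)/16$ and $Q_y\subset Q(z,\delta(z))$. Hence
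$$|v(y)-w(y)|\le C\langle|v(y)-v|\rangle_{Q_y}\le C\langle|v(y)-v|\rangle_{Q(z,\delta(z))}.$$
Averaging over $z\in Q_y$ gives
$$|v(y)-w(y)|\le C\int_{Q(x,2t)\cap\{\delta>0\}}\frac{\mathbf 1_{Q(z,\delta(z))}(y)}{\delta(z)^d}\,\langle|v(y)-v|\rangle_{Q(z,\delta(z))}\,dz .$$
Now integrate in $y$.

(c) Combine (1.3), the Poincaré inequality for $w$, part (b), and the bound $\delta\le2t$ on $Q(x,2t)$. ∎

*Proof of Proposition 6.* By mollification and Fatou's lemma we may assume that $v$ is smooth. Let $\varepsilon\in(0,\frac12]$ be a dimensional constant, fixed in Step 3. Let $L=L_d$ and $\eta$ be given by Lemma 5.

If $z\in Q(x,t)$ and $2t<\sigma<3t$, then $\theta(z,\sigma)\ge3^{-d}\theta(x,t)$. Testing on a coordinate hyperplane through $x$ therefore gives $\theta\le A\,S_L(\mu)$, with $A=A(d)$. In particular, we may normalize $S_L(\mu)=1$. Choose $N=N(d,\varepsilon)$ so large that
$$e^{-N/A}\le\varepsilon,\qquad5^d\,10^{d-1}\le\eta N .$$

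*Step 1: stopping scales.* Fix $r_0>0$ and let $\delta_0\equiv r_0$. Given a scale function $\delta_k$, define
$$\tau_k(y)=\inf\Big\{t\in[0,\delta_k(y)]:\int_t^{\delta_k(y)}\theta(y,\sigma)\frac{d\sigma}\sigma\le N\Big\},$$
$$\delta_{k+1}(x)=\sup_y\big(\tau_k(y)-\tfrac14|x-y|_\infty\big).$$
Since $\theta\le A$, we have $\tau_k\le\varepsilon\delta_k$. The function $\delta_{k+1}$ is the least scale function above $\tau_k$, so $\tau_k\le\delta_{k+1}\le\varepsilon\delta_k$. Also
$$\int_{\tau_k(y)}^{\delta_k(y)}\theta(y,\sigma)\frac{d\sigma}\sigma\le N,\quad\text{with equality if }\tau_k(y)>0.\tag{3.1}$$
Put $\Omega_k=\{\delta_k>0\}$, $g_k=g_{\delta_k}$, and
$$G_k=\int_{\Omega_k}g_k,\qquad V_k=\int_{\Omega_k\setminus\Omega_{k+1}}|\nabla v| .$$
The sets $\Omega_k$ decrease, so $\sum_kV_k\le\|\nabla v\|_1$ and $\int_{\Omega_k}g_{k+1}=V_k+G_{k+1}$. The Poincaré inequality and Lemma 7(a) give $G_k\le C\|\nabla v\|_1$ for every $k$.

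*Step 2: $\Omega_{k+1}$ is thin on graphs.* Let $z\in\Omega_{k+1}$. Choose $y$ with $\tau_k(y)>\frac14|z-y|_\infty$. Then $\delta_k(y)\le\delta_k(z)+\tau_k(y)$, so $\delta_k(y)\le2\delta_k(z)$. Moreover, $Q(y,\sigma)\subset Q(z,5\sigma)$ for $\sigma\ge\tau_k(y)$. The equality in (3.1) gives
$$\int_0^{10\delta_k(z)}\theta(z,\sigma)\frac{d\sigma}\sigma\ge5^{-d}N .$$
Let $x\in\Omega_k$ and $t=\delta_k(x)$. Then $\delta_k\le2t$ on $Q(x,2t)$. If an $L$-graph $\Gamma$ meets $Q(x,t)$ at a point $x_0$, apply the definition of $S_L$ on $Q(x_0,20t)$. Chebyshev's inequality yields
$$\mathcal H^{d-1}\big(\Gamma\cap Q(x,t)\cap\Omega_{k+1}\big)\le5^dN^{-1}(20t)^{d-1}\le\eta(2t)^{d-1}.$$

*Step 3: absorption.* Keep $x$ and $t$ as in Step 2. Let $w$ be given by Lemma 7(b) for $\delta_{k+1}$. By Step 2, Lemma 5 applies to $w$ on $Q(x,t)$ with $\Omega=\Omega_{k+1}$. Since $\delta_{k+1}\le2\varepsilon t$ on $Q(x,2t)$, inequality (1.3) gives
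$$g_k(x)\le C\eta^{-1}\big\langle|\nabla v|\mathbf 1_{\mathbb R^d\setminus\Omega_{k+1}}\big\rangle_{Q(x,2t)}+C\varepsilon\langle g_{k+1}\rangle_{Q(x,2t)} .$$
Integrate over $x\in\Omega_k$ and use Lemma 7(a) for $\delta_k$. We get
$$G_k\le C_1(\eta^{-1}+1)V_k+C_1\varepsilon\,G_{k+1},$$
where $C_1\ge1$ depends only on $d$, and not on $\varepsilon$ or $N$. Fix $\varepsilon=1/(2C_1)$. Sum over $k\le n$, absorb, and use $G_{n+1}\le C\|\nabla v\|_1$. Letting $n\to\infty$ gives
$$\sum_{k\ge0}G_k\le C\|\nabla v\|_1 .\tag{3.2}$$

*Step 4: summing the layers.* Suppose $\delta_{k+1}(x)<t<\delta_k(x)$ and $y\in Q(x,2t)$. Then
$$\theta(x,t)\le3^d\theta(y,3t),\qquad\delta_{k+1}(y)<3t<6\delta_k(y).$$
By Lemma 7(c), Fubini's theorem and (3.1),
$$\begin{aligned}\int_{\mathbb R^d}\int_{\delta_{k+1}(x)}^{\delta_k(x)}\omega_v(x,t)\theta(x,t)\frac{dt}t\,dx&\le C\int_{\Omega_k}g_{k+1}(y)\int_{\delta_{k+1}(y)}^{6\delta_k(y)}\theta(y,\sigma)\frac{d\sigma}\sigma\,dy\\&\le C(N+A\log6)(V_k+G_{k+1}).\end{aligned}$$
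Sum over $k$, using (3.2) and $\delta_k\to0$. Then let $r_0\to\infty$. ∎

## 4. Proof of Theorem 1

**The bound $K\lesssim S_L$.** Let $u\in X\cap C$, $v=I_su$ and $\psi=(-\Delta)^{s/2}\rho$. Then $\int\psi=0$, $I_s\psi=\rho$ and $|\psi(y)|\le C(1+|y|)^{-d-s}$.

The potential $I_s[(1+|\cdot|)^{-d-s}]$ is $O((1+|y|)^{s-d})$. It belongs to $L^{q'}$ because $q<d/s$. Thus
$$\int I_s|u|(y)\,(1+|y|)^{-d-s}\,dy<\infty,\tag{4.1}$$
and Fubini's theorem gives $u*\rho_t=t^{-s}v*\psi_t$. Subtracting $\langle v\rangle_{Q(y,t)}$ and telescoping, we obtain
$$\begin{aligned}|u*\rho_t(y)|&\le Ct^{-s}\sum_{j\ge0}2^{-js}\big\langle|v-\langle v\rangle_{Q(y,t)}|\big\rangle_{Q(y,2^jt)}\\&\le Ct^{-s}\sum_{j\ge0}2^{-js}\sum_{i=0}^j2^it\,\omega_v(y,2^it)\le C\int_0^\infty\sigma^\alpha\omega_v(y,\sigma)\frac{d\sigma}\sigma .\end{aligned}$$
Letting $t\to0$ gives the same bound for $|u(y)|$ at every point $y$. Since $\omega_v(y,\sigma)\le C\omega_v(x,2\sigma)$ for all $x\in Q(y,\sigma)$,
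$$\int\sigma^\alpha\omega_v(y,\sigma)\,d\mu(y)\le C\int\omega_v(x,2\sigma)\,\theta(x,2\sigma)\,dx .$$
Proposition 6 now gives $K(\mu)\le CS_{L_d}(\mu)\le CS_L(\mu)$.

**The bound $S_L\lesssim T_L$.** We have
$$\int_0^r\theta(z,t)\frac{dt}t\le C\int_{Q(z,r)}|y-z|^{\alpha-d}\,d\mu(y).$$
Since $\mathcal H^{d-1}(\Gamma\cap B(y,t))\le Ct^{d-1}$ and $\alpha<1$, we also have
$$\int_\Gamma|y-z|^{\alpha-d}\,d\mathcal H^{d-1}(z)\le C\operatorname{dist}(y,\Gamma)^{\alpha-1}.$$
Apply Fubini's theorem and the definition of $T_L$ on $Q(x,2r)$.

**The bound $T_L\lesssim K$.** We may assume $\Gamma=\{z_d=f(z')\}$ and $x=0\in\Gamma$. For $0<\tau<r$ let
$$E=\{z:\ |z'|_\infty<2r,\ \tau<f(z')-z_d<\tau+r\}.$$
Its perimeter is at most $Cr^{d-1}$. Apply (1.1) to $(-\Delta)^{s/2}(\mathbf 1_E*\rho_t)$ and let $t\to0$. By (1.2) and Fatou's lemma,
$$\int_{\mathbb R^d\setminus\overline E}\int_E\frac{dz}{|y-z|^{d+s}}\,d\mu(y)\le CK(\mu)r^{d-1}.$$
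Let $y\in Q(0,r)$ have height $e=y_d-f(y')\ge0$. Then $y\notin\overline E$, and $\lambda=\min(e+\tau,r)$ is comparable to $e+\tau$. The set
$$\{z:\ |z'-y'|_\infty<\lambda,\ \tau<f(z')-z_d<\tau+\lambda\}\subset E$$
has volume $2^{d-1}\lambda^d$ and lies within distance $C\lambda$ of $y$. So the inner integral is at least $c(e+\tau)^{-s}$.

Now use $e\le(1+L)\operatorname{dist}(y,\Gamma)$ and let $\tau\downarrow0$. This bounds the part of the integral in $T_L$ that lies on or above $\Gamma$. The part below is symmetric. ∎

**Remark.** Hyperplanes alone do not suffice in the definition of $S_L$. Let $m(x)=\big||x|-1\big|$, $\phi(t)=1/\log(e+1/t)$ and
$$d\mu=m^{-\alpha}\phi(m)\mathbf 1_{\{m<1/2\}}\,dx.$$
Testing $T_L$ on a graph containing a cap of the unit sphere gives $K(\mu)=\infty$.

For $t\le1$ we have $\theta(z,t)\le C\phi(t)$ if $m(z)\le2\sqrt d\,t$, and $\theta(z,t)\le C(t/m(z))^\alpha$ otherwise. For $t>1$ we have $\theta\le Ct^{\alpha-d}$. Along any line, $|z|^2-1$ is a monic quadratic in arclength. So for $t\le1$ the line meets $\{m\le2\sqrt d\,t\}$ in length $O(\sqrt t)$. For a hyperplane, the expression in $S_L$ is therefore at most
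$$C+C\int_0^{\min(r,1)}\phi(t)\min(1,\sqrt t/r)\,\frac{dt}t\le C .$$

## 5. Proof of Theorem 2

Take $L\ge\max(L_d,\sqrt d)$, so that every hyperplane is an $L$-graph.

(a) Parametrize an $L$-graph by $\gamma(z)=(z,f(z))$. We claim that there is an integer $m=m(d,L,\kappa)$ with the following property. Every cube $J\subset\mathbb R^{d-1}$ of side $\ell$ has a dyadic subcube $J'$ of side $2^{-m}\ell$ with $\operatorname{dist}(\gamma(J'),F)\ge2^{-m}\ell$.

Suppose not. After translating and dilating, we obtain $L$-Lipschitz functions $f_m$ on $[0,1]^{d-1}$ with $f_m(0)=0$, and sets $F_m$ porous on hyperplanes with constant $\kappa$, such that the graph of $f_m$ lies within $C2^{-m}$ of $F_m$. A subsequence of $f_m$ converges uniformly to a Lipschitz function. This limit is differentiable at some interior point. For small $r$, the tangent disc of radius $r$ at that point lies within $\kappa r/2$ of the limit graph. For large $m$ in the subsequence, all points of the disc are then at distance less than $\kappa r$ from $F_m$. This contradiction proves the claim.

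Iterating the claim gives
$$|\{z\in J:\operatorname{dist}(\gamma(z),F)<2^{-mj}\ell\}|\le(1-2^{-m(d-1)})^j|J| .$$
The function $\theta(y,t)$ is bounded, and it vanishes unless $\operatorname{dist}(y,F)<\sqrt d\,t$. Hence, for some $c>0$ and all $t<r$,
$$\int_{\Gamma\cap Q(x,r)}\theta(y,t)\,d\mathcal H^{d-1}(y)\le C(t/r)^cr^{d-1}.$$
So $S_L(\mu)<\infty$, and Theorem 1 applies.

(b) Regularity means that $\mu(B(x,r))\approx r^{d-\alpha}$ for $x\in F$ and $0<r<\operatorname{diam}F$, where $\operatorname{diam}F>0$. Sufficiency follows from (a). Conversely, suppose that a disc of radius $r$ lies within $\kappa r$ of $F$, with $\kappa<1/4$. Then $\operatorname{diam}F>r$, and $\theta(z,t)\ge c$ for $z$ in the disc and $2\kappa r<t<r$. Thus $S_L(\mu)\ge c\log\frac1{2\kappa}$. If $K(\mu)<\infty$, this bounds $\kappa$ from below. ∎

## 6. Proof of Theorem 3

Write $g(r)=h(r)/r^{d-1}=r^s\varphi(r)$. Let $\|\varphi\|_p$ denote the norm in $L^p((0,\infty),dr/r)$.

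### Part (a)

If $\mu\in\mathcal F_h$, then $\theta(x,t)\le C\varphi(t)$, so $S_L(\mu)\le C\|\varphi\|_1$.

Conversely, $g(t)/t$ is decreasing and $\int_0^rg(t)\,dt/t\le g(r)/a$. Hence $d\mu=c\,g(|x_d|)|x_d|^{-1}dx$ belongs to $\mathcal F_h$ for a small $c>0$. Testing on $\{x_d=0\}$ gives $T_L(\mu)\ge c\|\varphi\|_1$. Now apply Theorem 1.

### The upper bound in (b) and convergence in (c)

Let
$$R_*f(x)=\sup_{r>0}\Big|\int_{|x-y|>r}\frac{x-y}{|x-y|^{d-\alpha+1}}f(y)\,dy\Big|,\qquad M_\alpha f(x)=\sup_{r>0}r^{\alpha-d}\int_{B(x,r)}|f| .$$
We use Theorems 4.5 and 4.6 of [ENV], the first of which is due to [NTV]. Together they give the following statement. *If $\int_0^\infty\big(r^{\alpha-d}\mu(B(x,r))\big)^2\,dr/r\le A^2$ for all $x$, then*
$$\mu(\{R_*f>t\})\le C_{d,\alpha}\,A\,\|f\|_1/t .$$
The hypothesis implies $\mu(B(x,r))\le CAr^{d-\alpha}$. So the same estimate holds for $M_\alpha$, by the Vitali covering lemma.

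Let $u\in X$, $v=I_su$ and $F=D^\alpha u$. Let $\mathcal K(x)=c\,x|x|^{\alpha-d-1}$ be the kernel of $-\nabla I_{1+\alpha}$. The field $\mathcal K*\rho_t$ is $O(|x|^{\alpha-d})$ at infinity and has divergence $t^{-s}\psi_t$. By (4.1) we may integrate by parts in $u*\rho_t=t^{-s}v*\psi_t$. Letting $t\to0$ gives $u=\sum_j\mathcal K_j*F_j$ a.e.

The average $\langle\mathcal K\rangle_{B(z,r)}$ differs from $\mathcal K(z)\mathbf 1_{\{|z|>r\}}$ by at most $Cr(r+|z|)^{\alpha-d-1}$. Therefore, at every point,
$$u^\natural(x):=\sup_{r>0}|\langle u\rangle_{B(x,r)}|\le C\sum_jR_*F_j(x)+CM_\alpha F(x).$$
So $\mu(\{u^\natural>t\})\le C\|\varphi\|_2\|F\|_1/t$ for all $\mu\in\mathcal F_h$. The set $\{u^\natural>t\}$ is open, and Frostman's lemma gives
$$\mathcal H^h_\infty(\{u^\natural>t\})\le C\|\varphi\|_2\|D^\alpha u\|_1/t.\tag{6.1}$$
For continuous $u$ we have $|u|\le u^\natural$. This proves the upper bound in (b).

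Now suppose $\int_0^1\varphi^2\,dr/r<\infty$. For $r\ge1$, replace $g(r)$ by $g(1)r^{\min(a,s/2)}$. This leaves $\mathcal H^h$ unchanged and makes $\|\varphi\|_2$ finite. The oscillation of $\langle u\rangle_{B(x,r)}$ as $r\to0$ is at most $2(u-u*\rho_\varepsilon)^\natural(x)$, and $\|D^\alpha(u-u*\rho_\varepsilon)\|_1\to0$. By (6.1), the averages converge outside a set of zero content. Such a set is $\mathcal H^h$-null.

### A Cantor construction

Assume $g(1)=1$. Define $\ell_n$ by $g(\ell_n)=2^{-n}$. Then $2^{-1/a}\le\ell_{n+1}/\ell_n\le2^{-1/b}<\frac12$. For $N\ge1$ put
$$\varphi_n=\varphi(\ell_n)=2^{-n}\ell_n^{-s},\qquad\sigma_N^2=\sum_{n<N}\varphi_n^2\approx\int_{\ell_N}^1\varphi^2\,\frac{dr}r .$$
Start from $[-\frac12,\frac12]$. Give each interval of generation $n$ two children of length $\ell_{n+1}$, one at each end.

Let $e_0,e_1,\dots$ be independent uniform signs. Let $\xi$ be independent of them, with a fixed smooth density supported in $[-\frac12,\frac12]$. Set
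$$Y_N=\sum_{n<N}e_n\frac{\ell_n-\ell_{n+1}}2+\ell_N\xi,\qquad Y_\infty=\sum_{n\ge0}e_n\frac{\ell_n-\ell_{n+1}}2 .$$
For $N\le\infty$, the law $\nu_N$ of $Y_N$ gives mass $2^{-n}$ to each interval of generation $n\le N$. For finite $N$ its density is at most $C2^{-N}/\ell_N$. Hence $\nu_N(I)\le Cg(|I|)$ for all intervals $I$.

Let $\mu_N$ be the product of Lebesgue measure on $(0,1)^{d-1}$ with $\nu_N$. Then $\mu_N(B(x,r))\le Ch(r)$, so $\mu_N\le C\mathcal H^h_\infty$.

For finite $N$ put $U_N=k*\nu_N$, where $k(t)=\operatorname{sgn}(t)|t|^{-s}$.

**Lemma 8.** *We have $\mathbb P(|U_N(Y_N)|\ge c\sigma_N)\ge c$ and $|U_N(Y_N)-U_N(Y_\infty)|\le C\max_{n\le N}\varphi_n$.*

*Proof.* Let $Z=U_N(Y_N)$. Since $k$ is odd, $\mathbb EZ=0$.

To bound $\mathbb EZ^2=\iiint k(x-y)k(x-z)\,d\nu_N^{\otimes3}$ from below, we use the symmetrization of Melnikov and Prat [P]. For three points with consecutive gaps $A$ and $B$, where $A\le B$, the sum of the integrand over cyclic permutations is
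$$\frac{A^s+B^s-(A+B)^s}{A^sB^s(A+B)^s}\ge\frac{2-2^s}{(A+B)^{2s}} .$$
Here we used $(A+B)^s-B^s\le(2^s-1)A^s$. For $n<N$, three independent samples share an interval of generation $n$, but none of generation $n+1$, with probability $\frac34\,4^{-n}$. Hence $\mathbb EZ^2\ge c\sigma_N^2$.

Next write $Z=\sum_{n=0}^NZ_n$. For $n<N$, the term $Z_n$ is the contribution of the sibling of the generation-$(n+1)$ interval containing $Y_N$. The term $Z_N$ is the contribution of the generation-$N$ interval containing $Y_N$. Then $|Z_n|\le C\varphi_n$.

Index the variables $e_0,\dots,e_{N-1},\xi$ by $m=0,\dots,N$. By translation invariance, $Z_n$ does not depend on the variables with $m<n$. Changing a variable with $m>n$ moves $Y_N$ by at most $\ell_m$ inside its generation-$(n+1)$ interval. This changes $Z_n$ by at most $C\varphi_n\ell_m/\ell_n$. So changing the $m$-th variable changes $Z$ by at most
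$$c_m=C\sum_{n\le m}2^{n-m}\varphi_n,\qquad\text{and}\qquad\sum_{m\le N}c_m^2\le C\sigma_N^2 .$$
McDiarmid's inequality $\mathbb P(|Z-\mathbb EZ|>t)\le2\exp(-2t^2/\sum c_m^2)$ gives $\mathbb EZ^4\le C\sigma_N^4$. The Paley–Zygmund inequality, applied to $Z^2$, proves the first assertion.

For the second, $Y_\infty$ is obtained from $Y_N$ by replacing $\xi$ with another value in $[-\frac12,\frac12]$. So the difference is at most $c_N$. ∎

Let $\Theta_N$ be the distribution function of $\nu_N$, which is smooth. Put
$$v_N(x)=\zeta(x)\Theta_N(x_d),\qquad u_N=(-\Delta)^{s/2}v_N .$$
Then $\|u_N\|_1+\|D^\alpha u_N\|_1\le C\|v_N\|_{W^{1,1}}\le C$. For $x\in Q(0,1)$, removing the cutoff $\zeta$ in (1.2) causes an error $O(1)$. Integrating in $y'$ and then using Fubini's theorem gives, uniformly in $N$,
$$u_N(x)=c\int_{\mathbb R}\frac{\Theta_N(x_d)-\Theta_N(t)}{|x_d-t|^{1+s}}\,dt+O(1)=\frac cs\,U_N(x_d)+O(1).\tag{6.2}$$

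### The lower bound in (b)

By Lemma 8 and (6.2), $\mu_N(\{|u_N|>c\sigma_N-C\})\ge c$. Hence $W(h)\ge c\sigma_N-C$. Also $W(h)\ge c$, because $(-\Delta)^{s/2}\zeta\ge c$ on $Q(0,1)$. Together these give $W(h)\ge c\sigma_N$. So $W(h)^2\ge c\int_0^1\varphi^2\,dr/r$ whenever $h(1)=1$.

For general $h$, apply this to $h_\lambda(r)=h(\lambda r)/h(\lambda)$. Scaling gives $W(h)=\varphi(\lambda)W(h_\lambda)$. Therefore $W(h)^2\ge c\int_0^\lambda\varphi^2\,dr/r$. Let $\lambda\to\infty$.

### Divergence in (c)

Multiply $h$ by a constant so that $g(1)=1$. Now $\sigma_N\to\infty$ and $\varphi$ is bounded. Lemma 8 and (6.2) give
$$\mu_\infty(\{u_N^\natural>c\sigma_N-C\})\ge c,\tag{6.3}$$
with constants independent of $N$. The sequence $u_N$ is bounded in the Banach space $X\cap L^1$, normed by $\|u\|_1+\|D^\alpha u\|_1$.

Suppose that $u^\natural<\infty$ holds $\mu_\infty$-a.e. for every $u$ in this space. Banach's continuity principle, applied to the averages with rational radii, then gives $\sup_{\|u\|\le1}\mu_\infty(\{u^\natural>t\})\to0$ as $t\to\infty$. This contradicts (6.3).

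So some $u\in X\cap L^1$ has $u^\natural=\infty$ on a set of positive $\mu_\infty$ measure, and hence of positive $\mathcal H^h$ measure. Since $u\in L^1$, its averages can be unbounded only as $r\to0$. ∎

## 7. Proof of Theorem 4

Let $A\subset[-\frac12,\frac12]$ be a compact Lebesgue-null set of Hausdorff dimension $1$. Choose smooth $w_j\ge0$, equal to $1$ near $A$ and supported within $1/j$ of $A$, with $\|w_j\|_2\le2^{-j}$. Then $w=\sum w_j$ lies in $L^2(\mathbb R)$, is smooth off $A$, and tends to $+\infty$ at $A$.

Let $H$ be the Hilbert transform. Let $\Phi$ be the function in the Hardy space $H^2$ of the upper half-plane with boundary values $w+iHw$. Then $\operatorname{Re}\Phi\ge0$.

On $\{\operatorname{Re}z\ge0\}$, the function $\Lambda(z)=\log\log(e+z)$ is holomorphic, with $\Lambda(0)=0$ and $|\Lambda'|\le1$. So $\Lambda\circ\Phi\in H^2$. Write its boundary values as $p+if$. Then $f\in L^2$ and $Hf=-p$. Off $A$ both functions are smooth, and
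$$p\ge\log\log(e+w),\qquad|f|\le\frac{\pi/2}{\log(e+w)} .$$
Setting $f=0$ on $A$ therefore makes $f$ continuous. Put
$$u(x)=\zeta(x)f(x_d)\in C_c(\mathbb R^d).$$

The kernel of $R_d$ is $-c_d\,y_d|y|^{-d-1}$, and its integral in $y'$ is $-1/(\pi y_d)$. Let $x\in Q(0,1)$ with $x_d\notin A$, so that $f$ is smooth near $x_d$. If we drop the cutoff $\zeta$, the principal value defining $R_du(x)$ becomes $-Hf(x_d)=p(x_d)$. The error is at most
$$C\int_{|x-y|\ge1}\frac{|x_d-y_d|\,|f(y_d)|}{|x-y|^{d+1}}\,dy\le C\int_{\mathbb R}\frac{|f(t)|}{1+|x_d-t|}\,dt\le C\|f\|_2 .$$
Hence for each $t>0$ there is an open set $O_t\supset A$ such that $|Ru|>t$ a.e. on $(0,1)^{d-1}\times O_t$.

Fix $\beta\in(0,d)$ and put $\beta'=\min(\beta,\frac12)$. By Frostman's lemma, $A$ carries a probability measure $\nu$ with $\nu(I)\le C_\beta|I|^{1-\beta'}$ for all intervals $I$. A sufficiently fine mollification of $\nu$ is supported in $O_t$ and obeys the same bound.

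Let $\mu$ be the product of Lebesgue measure on $(0,1)^{d-1}$ with this mollification. It is an absolutely continuous probability measure concentrated on $\{|Ru|>t\}$, and
$$\mu(B(x,r))\le\min(1,Cr^{d-\beta'})\le Cr^{d-\beta},$$
with $C$ independent of $t$. Therefore $\mathcal H^{d-\beta}_\infty(\{|Ru|>t\})\ge c_\beta>0$ for every $t$. ∎
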